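\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title[Non-existence of smooth solutions with vacuum]{Non-existence of smooth solutions with vacuum to the Navier-Stokes and radiation hydrodynamics equations without heat conduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider viscous compressible flows without heat conduction in two and three dimensions. By theorems of Xin and of Li and Zhu, smooth solutions with compactly supported density blow up in finite time, however small they are. We ask whether such solutions exist at all. First, we show for the Navier-Stokes equations that a sphere of vacuum cannot enclose a spherically symmetric gas of positive energy on any time interval, whatever the size and the shape of the data. Then, without symmetry, we exclude all solutions of small positive energy whose data are bounded in the norms of the local theory. Thus Xin's theorem has no symmetric example and no small example. Finally, we show that a suitably absorbed radiation field does sustain solutions of this kind, but that a symmetric one never outlives the time which light needs to cross the gas.
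\end{abstract}

\keywords{Navier-Stokes-Boltzmann equations, classical solutions, vacuum, non-existence, time analyticity.}
\maketitle

\section{Introduction}

The subject of this paper is the existence, for a short time, of the smooth solutions to which the classical blow-up theorems for viscous gases with vacuum apply.

A radiation field is described by its specific intensity $I(t,x,v,\Omega)$, where $v>0$ is the frequency and $\Omega\in S^{d-1}$ is the direction of the photons. The gas is described by its density $\rho$, velocity $u$ and entropy $S$. When scattering and heat conduction are neglected, the Navier-Stokes-Boltzmann equations take the following form (see \cite{LZ,Po}):
\begin{equation}\label{NSB}
\begin{cases}
\displaystyle \frac1c\partial_tI+\Omega\cdot\nabla I=-K_a(I-\cB(v)),\\[6pt]
\partial_t\rho+\nabla\cdot(\rho u)=0,\\[4pt]
\displaystyle \rho\dot u+\nabla p=\nabla\cdot\T(\nabla u)+\frac1c\int_0^\infty\!\!\int_{S^{d-1}}K_a(I-\cB(v))\Omega\dd\Omega\dd v,\\[8pt]
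\displaystyle \frac{p\dot S}{\gamma-1}=Q(\nabla u)+\int_0^\infty\!\!\int_{S^{d-1}}\Big(1-\frac{u\cdot\Omega}{c}\Big)K_a(I-\cB(v))\dd\Omega\dd v .
\end{cases}
\end{equation}
Here $\dot f=\partial_tf+u\cdot\nabla f$, $c$ is the speed of light, and $\cB(v)$ is the equilibrium intensity. The absorption coefficient $K_a=K_a(t,x,v,\rho,\theta)\ge0$ is locally bounded and vanishes when $\rho=0$. The pressure $p=\rho^\gamma e^S$ is a constant multiple of $\rho\theta$, where $\theta$ is the temperature. The viscous stress and the dissipation are given by
$$
\T(M)=\mu(M+M^\top)+\lambda(\mathrm{tr}\,M)\mathbb{I}_d,\qquad Q(M)=\T(M):M .
$$
Throughout the paper we assume that
\begin{equation}\label{coef}
d\in\{2,3\},\qquad \gamma>1,\qquad \mu>0,\qquad \lambda+\frac2d\mu>0 .
\end{equation}
For $I\equiv\cB(v)$, system \eqref{NSB} is the full compressible Navier-Stokes system without heat conduction.

For the latter system, Xin \cite{X} proved that no solution with
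\begin{equation}\label{class}
(\rho,u,S)\in C^1([0,T);H^s(\R^d)),\quad s>\frac d2+2,\qquad \supp\rho_0\ \text{compact},\quad\rho_0\not\equiv0,
\end{equation}
is global, no matter how small it is. Cho and Jin \cite{CJ} added heat conduction. Xin and Yan \cite{XY} replaced the compact support by an isolated mass group, that is, a body of gas surrounded by vacuum. Li and Zhu \cite{LZ} obtained the corresponding theorems for radiation hydrodynamics. All these results bound the life span of a solution which is assumed to exist. The local theory of Cho and Kim \cite{CK} does not supply such a solution, because for zero heat conductivity it is written in terms of $(\rho,u,p)$ and lets the pressure become positive in the vacuum. The imploding solutions of Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} have positive density. It is therefore natural to ask whether the class \eqref{class} contains any solution.

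Li, Wang and Xin \cite{LWX} showed that it contains none when the heat conductivity is positive. For zero heat conductivity, which is the case of Xin's theorem, they proved non-existence in one dimension under sign conditions on the data near the vacuum boundary. Recently, Du, Li and L\"u \cite{DLL} constructed, for $d=2,3$, explicit families of data of arbitrarily small energy which admit no solution. For their data the initial acceleration has a nonzero trace on the vacuum boundary. These two results on zero heat conductivity detect a defect of the data at the boundary. They leave open whether better prepared data could launch a solution.

In this paper we show that no preparation helps in two basic situations. In Section 2.3 we prove that a spherically symmetric solution which vanishes in density on a single sphere has zero velocity and zero pressure inside that sphere (Theorem \ref{th:sym}). Nothing is assumed on the size of the data, on their behavior near the sphere, or on the far field. In Section 2.4 we drop the symmetry and exclude all solutions of small energy, for data bounded in the norms of the local theory (Theorem \ref{th:small}). In both situations the life span in the theorem of \cite{X} is thus not only finite but zero.

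Both proofs start from the analyticity in time of the particle paths, which we establish in the presence of vacuum by the parameter trick of Angenent \cite{A}. In the symmetric case we then read the equations as an evolution from the vacuum sphere towards the center. The main observation is that this evolution preserves the positivity of \emph{all} Taylor coefficients in time of the specific volume. It follows that every particle expands, which is impossible in a fixed ball. To propagate the signs we use a scale of Banach spaces, as in the abstract Cauchy-Kowalevski theorem \cite{N}. For small energy, analyticity shows that the gas stays confined for as long as the strong solution exists. Estimates of the type introduced by Hoff \cite{H} show that this time is long. An iterated version of the virial identity used in \cite{X,CJ} shows that it is too long.

Radiation changes the picture. In Section 3.2 we construct solutions of \eqref{NSB} in the class \eqref{class}, for a suitable absorption coefficient. So the blow-up theorem of \cite{LZ} without heat conduction does have examples. We also prove that the life span of a symmetric solution is at most $2R_0/c$, where $R_0$ bounds the supports of $\rho_0$ and $I_0-\cB$.

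We do not settle the case of large data without symmetry. There we prove only that a solution, if there is one, continues to a strong solution whose norm becomes infinite in finite time (Proposition \ref{pr:cont}).

The paper is arranged as follows. Section 2 contains the reformulation, the analyticity result and the two non-existence theorems. Section 3 applies them to the classes of \cite{X,XY,LZ}. In Section 4 we remark on planar flows, for which the conclusion is different.

\section{Non-existence conditions for the Navier-Stokes equations}

\subsection{Reformulation of the problem}\ \\
Put $Lu=\nabla\cdot\T(\nabla u)=\mu\Delta u+(\mu+\lambda)\nabla(\nabla\cdot u)$. For $I\equiv\cB(v)$, system \eqref{NSB} gives
\begin{equation}\label{NS}
\begin{cases}
\partial_t\rho+\nabla\cdot(\rho u)=0,\\
\rho\dot u+\nabla p=Lu,\\
\dot p+\gamma p\,\nabla\cdot u=(\gamma-1)Q(\nabla u).
\end{cases}
\end{equation}
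We write $B_R=\{|x|<R\}$ and $\|\cdot\|_r$ for the norm of $L^r$. Constants may always depend on $d,\gamma,\mu,\lambda$.

\begin{definition}\label{def}
A solution of \eqref{NS} is called classical if $\rho,p\ge0$ are of class $C^1$, if $u\in C^1([0,T];C^2)$ locally in space, and if
\begin{equation}\label{vac}
p=0\quad\text{wherever}\quad\rho=0 .
\end{equation}
\end{definition}

Condition \eqref{vac} holds whenever the temperature or the entropy is finite. Solutions in the class \eqref{class} are classical on compact time intervals, and so are the solutions of \cite{XY}.

Let $X(t,y)$ be the particle path with $X(0,y)=y$. The next lemma is due to Xin \cite{X}.

\begin{lemma}\label{le:vac}
For a classical solution, $\rho_0(y)=0$ implies $\nabla u+(\nabla u)^\top=0$ at $(t,X(t,y))$. Suppose moreover that
\begin{equation}\label{far}
\supp\rho_0\subseteq\overline{B_R},\qquad u\in L^\infty((0,T)\times\R^d),\qquad u(t)\in L^2(\R^d).
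\end{equation}
Then $\rho$, $u$ and $p$ vanish for $|x|\ge R$.
\end{lemma}

\begin{proof}
Along the path we have $\rho=0$, hence $p=\dot p=0$, and hence $Q(\nabla u)=0$. By \eqref{coef}, $Q$ is positive definite on symmetric matrices, which gives the first claim. Under \eqref{far}, $u(t)$ is therefore a rigid motion on the connected set $X(t,\{|y|>R\})$. This set contains the exterior of a ball, so the rigid motion is zero. Thus $X(t,y)=y$ for $|y|\ge R$.
\end{proof}

Now let $B$ be a ball with $u=0$ on $\partial B$. Then the energy
$$
\cE=\int_B\Big(\frac12\rho|u|^2+\frac p{\gamma-1}\Big)\dd x
$$
is conserved. Set $w=u\circ X$ and $q=p\circ X$, with the convention $(\nabla w)_{ij}=\partial_jw_i$. Then $\rho\circ X=\rho_0/J$, and \eqref{NS} becomes the case $z=1$ of the problem
\begin{equation}\label{Lag}
\begin{cases}
\rho_0\partial_tw=z\,\nabla\cdot\mathbb{S},\qquad w|_{\partial B}=0,\qquad w(0)=u_0,\\[2pt]
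\mathbb{S}=J\big(\T(\nabla wA)-q\mathbb{I}_d\big)A^\top,\\[2pt]
\displaystyle G=\mathbb{I}_d+z\int_0^t\nabla w\dd t',\qquad J=\det G,\qquad A=G^{-1},\\[6pt]
\displaystyle q=J^{-\gamma}\Big(p_0+(\gamma-1)z\int_0^tJ^\gamma Q(\nabla wA)\dd t'\Big).
\end{cases}
\end{equation}
The parameter $z$ corresponds to the change of time $t\mapsto zt$.

\subsection{Analyticity in time of the particle paths}\ \\
We use the embeddings $H^1(B)\subset L^4(B)$ and $W^{1,4}(B)\subset C(\overline B)$, the fact that $W^{1,4}(B)$ is an algebra, and the Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
\|f\|_\infty\le C\|f\|_2^{1/7}\|f\|_{W^{1,4}}^{6/7}.
\end{equation}
Since $\mu+\lambda>0$, we also have, for $w\in H^1_0(B)$,
\begin{equation}\label{ell}
\mu\|\nabla w\|_2^2\le\int_BQ(\nabla w)\dd x,\qquad \|w\|_{W^{2,4}}\le C\|Lw\|_4 .
\end{equation}
The second estimate is the standard elliptic regularity \cite{ADN}. For $0<T\le1$ we define
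\begin{align*}
\mathbb{E}_T&=H^1(0,T;H^1_0)\cap L^2(0,T;W^{2,4}),&
\|w\|_{\mathbb{E}}&=\|w(0)\|_{H^1}+\|\partial_tw\|_{L^2H^1}+\|w\|_{L^2W^{2,4}},\\
\mathbb{F}_T&=H^1(0,T;L^2)\cap L^2(0,T;W^{1,4}),&
\|f\|_{\mathbb{F}}&=\|\partial_tf\|_{L^2L^2}+\|f\|_{L^2W^{1,4}} .
\end{align*}

\begin{proposition}[\textbf{Analyticity in time}]\label{pr:an}\ \\
Let $\rho_0\ge0$, $u_0\in H^1_0(B)$ and $Lu_0-\nabla p_0=\sqrt{\rho_0}\,g$, where
$$
\|\rho_0\|_\infty+\|p_0\|_{W^{1,4}}+\|g\|_2\le N .
$$
Then there is $T_1=T_1(N,B)>0$ such that \eqref{Lag} with $z=1$ has a solution $w\in\mathbb{E}_{T_1}$. The maps $X(t)=\mathrm{id}+\int_0^tw\dd t'$ are diffeomorphisms of $\overline B$, and
$$
t\mapsto(X(t),q(t))\in W^{2,4}(B)\times W^{1,4}(B)
$$
is real analytic on $(0,T_1)$. Any solution in a space $\mathbb{E}_T$ with the same data agrees with $w$ for small $t$.
\end{proposition}

We first treat the linear problem, for complex-valued functions.

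\begin{lemma}\label{le:lin}
Let $0\le\rho_0\le N$, $f\in\mathbb{F}_T$, $w_0\in H^1_0$, $g\in L^2$ and $Lw_0+\nabla\cdot f(0)=\sqrt{\rho_0}\,g$. Then the problem
$$
\rho_0\partial_tw-Lw=\nabla\cdot f,\qquad w(0)=w_0,
$$
has a unique solution in $\mathbb{E}_T$. It satisfies
$\|w\|_{\mathbb{E}}\le C_N(\|w_0\|_{H^1}+\|g\|_2+\|f\|_{\mathbb{F}})$, with $C_N$ independent of $T\le1$.
\end{lemma}

\begin{proof}
For $\delta>0$, let $a_\delta\in L^2H^1_0\cap CL^2$ solve the non-degenerate parabolic problem
$$
(\rho_0+\delta)\partial_ta_\delta-La_\delta=\nabla\cdot\partial_tf,\qquad a_\delta(0)=\frac{\sqrt{\rho_0}\,g}{\rho_0+\delta}.
$$
The energy estimate gives $\|a_\delta\|_{L^2H^1}\le C(\|g\|_2+\|\partial_tf\|_{L^2L^2})$. By the compatibility condition, $w_\delta=w_0+\int_0^ta_\delta$ satisfies $(\rho_0+\delta)\partial_tw_\delta-Lw_\delta=\nabla\cdot f$. A weak limit as $\delta\to0$ is a solution in $H^1(0,T;H^1_0)$. By \eqref{ell},
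$\|w\|_{W^{2,4}}\le C(N\|\partial_tw\|_{H^1}+\|f\|_{W^{1,4}})$, which completes the estimate. Uniqueness follows by testing the homogeneous equation with the conjugate of $w$.
\end{proof}

Now we prove Proposition \ref{pr:an}.

\begin{proof}
The hypotheses bound $\|u_0\|_{H^1}$ in terms of $N$. For $K>0$, let
$$
\mathcal{K}_K=\{w\in\mathbb{E}_T:\ w(0)=u_0,\ \|w\|_{\mathbb{E}}\le K\}.
$$
For large $K$ this set contains the solution given by Lemma \ref{le:lin} with $f=-p_0\mathbb{I}_d$. Let $z\in\mathbb{C}$ with $|z-1|<\delta\le\frac12$. By \eqref{GN} and H\"older's inequality in time, every $w\in\mathbb{E}_T$ satisfies
\begin{equation}\label{basic}
\begin{gathered}
\|G-\mathbb{I}_d\|_{L^\infty W^{1,4}}\le CT^{1/2}\|w\|_{\mathbb{E}},\qquad
\|\nabla w\|_{L^\infty L^2}\le\|w\|_{\mathbb{E}},\\
\|\nabla w\|_{L^2L^\infty}\le CT^{1/14}\|w\|_{\mathbb{E}} .
\end{gathered}
\end{equation}
Let $w\in\mathcal{K}_K$ and let $T$ be small. Then $G$ is uniformly close to $\mathbb{I}_d$, so $A$ and $J^{\pm\gamma}$ are holomorphic functions of $G$. Moreover $\|q\|_{L^\infty W^{1,4}}\le C(N+K^2)$. Put
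$$
f(z,w)=z\mathbb{S}-\T(\nabla w)=(z-1)\T(\nabla w)+z\,\mathcal{C}(G)\nabla w-z\,qJA^\top ,
$$
where $\mathcal{C}$ is a holomorphic tensor-valued function with $\mathcal{C}(\mathbb{I}_d)=0$.

By \eqref{basic}, the last two terms are $O(T^{1/2})$ in $L^2W^{1,4}$. Their time derivatives are bounded pointwise by
$$
C\big(|G-\mathbb{I}_d||\nabla\partial_tw|+|\nabla w|^2+|q||\nabla w|\big),
$$
which is $O(T^{1/14})$ in $L^2L^2$. Each term is a product of $\nabla w$, $\nabla\partial_tw$, $q$ and holomorphic functions of $G$, and \eqref{basic} applies to differences as well. Therefore, for $w,\tilde w\in\mathcal{K}_K$,
\begin{align*}
\|f(z,w)\|_{\mathbb{F}}&\le C\delta K+C_{N,K}T^{1/14},\\
\|f(z,w)-f(z,\tilde w)\|_{\mathbb{F}}&\le(C\delta+C_{N,K}T^{1/14})\|w-\tilde w\|_{\mathbb{E}} .
\end{align*}
At $t=0$ we have $Lu_0+\nabla\cdot f=\sqrt{\rho_0}\,zg$. So Lemma \ref{le:lin} applies with the source $f(z,w)$, and it defines a map $w\mapsto\Phi(z,w)$.

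Choose $\delta=\delta(N)$ small. For every $K\ge K_0(N)$ and all sufficiently small $T$, depending on $N$ and $K$, the map $\Phi(z,\cdot)$ is a contraction of $\mathcal{K}_K$. Taking $K$ larger than the norms of two given solutions proves the uniqueness statement.

Now fix $T_1$ so that this holds for both $K=K_0$ and $K=2K_0$. The map $\Phi$ is holomorphic in $(z,w)$. Hence its fixed point $w_z\in\mathcal{K}_{K_0}$, a uniform limit of iterates, is holomorphic in $z$. The solution $w=w_1$ is real. Since $X(t)$ is the identity on $\partial B$ and is close to the identity in $C^1$, it is a diffeomorphism of $\overline B$.

For real $z\in(1-\delta,1]$, the function $t\mapsto w(zt)$ belongs to $\mathcal{K}_{2K_0}$ and solves \eqref{Lag}. So it equals $w_z$, and
$$
X(zt)=\mathrm{id}+z\int_0^tw_z\dd t' .
$$
For fixed $t\le T_1$, the right-hand side is holomorphic in $z$ with values in $W^{2,4}$. Thus $X$ is analytic on $((1-\delta)t,t)$, and these intervals cover $(0,T_1)$. The analyticity of $q$ follows from its formula in \eqref{Lag}.
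\end{proof}

\begin{remark}\label{re:cl}
If a classical solution has $u=0$ on $\partial B$, then $u\circ X\in\mathbb{E}_T$, and its data satisfy the hypotheses above with $g=\sqrt{\rho_0}\,\dot u(0)$. So its particle paths are analytic for small $t>0$.
\end{remark}

\subsection{Non-existence condition: the flow is spherically symmetric}\ \\
We call a solution spherically symmetric if $\rho$ and $p$ depend only on $(t,|x|)$ and $u=\mathrm{u}(t,|x|)x/|x|$.

\begin{theorem}\label{th:sym}
Let $T>0$ and $0<b<R$. Let $(\rho,u,p)$ be a spherically symmetric classical solution of \eqref{NS} on $[0,T]\times B_R$ such that $\rho_0=0$ on the sphere $|x|=b$. Then
$$
u\equiv0\quad\text{and}\quad p\equiv0\qquad\text{in }[0,T]\times\overline{B_b}.
$$
In particular, if the entropy is finite, then $\rho\equiv0$ there.
\end{theorem}

The proof rests on two lemmas. By Lemma \ref{le:vac}, $\partial_r\mathrm{u}=\mathrm{u}/r=0$ along the paths which start on the sphere. So the sphere does not move, and
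\begin{equation}\label{bc}
u=0,\qquad\nabla\cdot u=0,\qquad p=0\qquad\text{on }|x|=b .
\end{equation}
From now on in this subsection, $y\in[0,b]$ is the initial radius of a particle and $r(t,y)$ is its radius at time $t$. Then $J=r^{d-1}r_y/y^{d-1}$ and $J_t=J\,\nabla\cdot u$. With $\nu=2\mu+\lambda$, we regard the following quantities as functions of $(t,y)$:
$$
F=\nu\nabla\cdot u-p,\qquad\Pi=pJ,\qquad\xi=\frac1r,\qquad W=-\frac{r_t}{r},\qquad D=\int_y^bJ(t,\eta)\eta^{d-1}\dd\eta .
$$

\begin{lemma}\label{le:side}
For $0<y\le b$, we have
\begin{align}
\xi_t&=\xi^{d+1}D_t,\qquad W=\xi^dD_t,\label{s1}\\
F&=\int_y^b\rho_0(\eta)\eta^{d-1}\big(\xi^{2d-2}D_{tt}+(d-1)\xi^{3d-2}D_t^2\big)\dd\eta,\label{s2}\\
\Pi_t&=(\gamma-1)\big(FJ_t+2\mu(d-1)(2WJ_t+dW^2J)\big),\label{s3}\\
\nu J_t&=\Pi+FJ.\label{s4}
\end{align}
\end{lemma}

\begin{proof}
Since $r(t,b)=b$, we have $r^d=b^d-dD$. Hence $r_t=-\xi^{d-1}D_t$, which gives \eqref{s1}. Differentiating once more,
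$$
-r_{tt}=\xi^{d-1}D_{tt}+(d-1)\xi^{2d-1}D_t^2 .
$$
For a radial field, $Lu=\nu\nabla(\nabla\cdot u)$. So the momentum equation reads $F_y=\rho_0y^{d-1}\xi^{d-1}r_{tt}$. By \eqref{bc} we have $F(t,b)=0$, and \eqref{s2} follows.

Next, the eigenvalues of $\nabla u$ are $-W$, with multiplicity $d-1$, and $\nabla\cdot u+(d-1)W$. Therefore
$$
Q=\nu(\nabla\cdot u)^2+2\mu(d-1)\big(2W\,\nabla\cdot u+dW^2\big).
$$
The pressure equation gives $\Pi_t=(\gamma-1)J(Q-p\,\nabla\cdot u)$, which is \eqref{s3}. Finally, \eqref{s4} is the definition of $F$.
\end{proof}

Every coefficient in \eqref{s1}--\eqref{s4} is nonnegative. This suggests that all time derivatives of $J$ are nonnegative. An induction on the order is not possible, because \eqref{s2} and \eqref{s4} express $J_t$ through $J_{tt}$. However, this loss of one derivative in $t$ comes with a gain of two integrations in $y$, and that is enough for analytic functions.

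\begin{lemma}[\textbf{Absolute monotonicity}]\label{le:am}
For every sufficiently small $t_0>0$, all $0<y\le b$ and all $k\ge0$,
$$
\partial_t^{k+1}J(t_0,y)\ge0\qquad\text{and}\qquad\partial_t^kF(t_0,y)\ge0 .
$$
\end{lemma}

\begin{proof}
Fix $y_0\in(0,b)$. By \eqref{bc} and Remark \ref{re:cl} with $B=B_b$, all functions in Lemma \ref{le:side} are analytic near $t_0$ with values in $C([y_0,b])$. For such a function $f=\sum_kf_k(y)(t-t_0)^k$, and for $y_0\le y\le b$, we set
$$
\|f\|_\tau=\sup_{y_0\le\eta\le b}\sum_k|f_k(\eta)|\tau^k,\qquad
[f]_{\tau,y}=\sup_{y\le\eta\le b}\sum_k\max\{-f_k(\eta),0\}\,\tau^k .
$$
Thus $[f]$ measures only the negative Taylor coefficients. It is subadditive, nondecreasing in $\tau$ and nonincreasing in $y$. Comparing coefficients, we find
\begin{align}
[fg]_{\tau,y}&\le[f]_{\tau,y}\|g\|_\tau+\|f\|_\tau[g]_{\tau,y},\label{r1}\\
[f]_{\tau,y}&\le\tau[f_t]_{\tau,y}\qquad\text{if }f(t_0,\cdot)\ge0,\label{r2}\\
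[f_t]_{\tau,y}&\le(\tau'-\tau)^{-1}[f]_{\tau',y}\qquad\text{if }\tau<\tau'.\label{r3}
\end{align}
The last one follows from $k\tau^{k-1}(\tau'-\tau)\le(\tau')^k$.

Choose $\tau_0\le1$ such that all functions occurring in \eqref{s1}--\eqref{s4} have finite norm $\|\cdot\|_{\tau_0}$. The constants $C$ below depend on these norms. They do not increase when we decrease $\tau_0$. For $0<\tau<\tau'\le\tau_0$, put
$$
n(\tau,y)=[J_t]_{\tau,y},\qquad m(\tau,y)=\int_y^bn(\tau,\eta)\dd\eta\le b\,n(\tau,y).
$$
We omit the indices when they are $(\tau,y)$.

The definition of $D$ and \eqref{r3} give
$$
[D_t]\le Cm,\qquad[D_{tt}]\le\frac{C\,m(\tau',y)}{\tau'-\tau}.
$$
At $t=t_0$ the functions $J$, $\xi$ and $\Pi$ are nonnegative, so \eqref{r2} applies to them. In particular $[J]\le\tau n$. By \eqref{s1} and \eqref{r1}, we have $[\xi]\le C\tau([\xi]+m)$. Hence, if $\tau_0$ is small,
$$
[\xi]+[W]\le Cm .
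$$
Since $\rho_0\ge0$, it now follows from \eqref{s2} that
\begin{equation}\label{Fneg}
[F]\le\frac C{\tau'-\tau}\int_y^bm(\tau',\eta)\dd\eta=\frac C{\tau'-\tau}\int_y^b(\eta-y)\,n(\tau',\eta)\dd\eta .
\end{equation}
Equation \eqref{s3} gives $[\Pi]\le C\tau([F]+n)$. Then \eqref{s4} gives $\nu n\le C[F]+C\tau n$. Decreasing $\tau_0$ once more, we absorb the last term and obtain
$$
n(\tau,y)\le\frac C{\tau'-\tau}\int_y^b(\eta-y)\,n(\tau',\eta)\dd\eta .
$$
We apply this inequality $k$ times, going from $\tau_0/2$ to $\tau_0$ in equal steps. The result is
$$
n\Big(\frac{\tau_0}2,y\Big)\le\Big(\frac{2Ck}{\tau_0}\Big)^k\frac{(b-y)^{2k}}{(2k)!}\,\|J_t\|_{\tau_0}.
$$
As $(2k)!\ge k^k\,k!$, the right-hand side tends to zero when $k\to\infty$. So $J_t$ has no negative Taylor coefficient on $[y_0,b]$. By \eqref{Fneg}, neither has $F$. Since $y_0$ is arbitrary, the lemma is proved.
\end{proof}

Now we prove Theorem \ref{th:sym}.

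\begin{proof}
Take $t_0$ as in Lemma \ref{le:am}. The volume of the ball is constant, so $\int_0^bJ_t(t_0,y)y^{d-1}\dd y=0$. The integrand is nonnegative, hence $J_t(t_0,\cdot)=0$. Then $D_t(t_0,\cdot)=0$, and so $u(t_0)=0$ in $B_b$. Moreover, \eqref{s4} gives $0\le\Pi=-FJ\le0$ at $t_0$, and so $p(t_0)=0$ in $B_b$.

Thus the conserved energy in $B_b$ is zero. It follows that $p=0$ and $\rho u=0$ in $B_b$ for all $t\in[0,T]$. The momentum equation reduces to $Lu=0$, and \eqref{bc} yields $u=0$.
\end{proof}

\subsection{Non-existence condition: the energy is small}\ \\
No symmetry is assumed in this subsection. We define
$$
\cN(t)=\|\rho(t)\|_\infty+\|p(t)\|_{W^{1,4}}+\|\sqrt\rho\,\dot u(t)\|_2 .
$$
The value $\cN(0)$ is determined by the data, since $\rho_0\dot u(0)=Lu_0-\nabla p_0$. Its last term is the norm which appears in the compatibility condition of \cite{CK}.

\begin{theorem}\label{th:small}
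For all $R,N>0$ there is $\varepsilon>0$ with the following property. For no $T>0$ does \eqref{NS} have a classical solution on $[0,T]\times\R^d$ satisfying \eqref{far} and
$$
\cN(0)\le N,\qquad0<\cE\le\varepsilon .
$$
\end{theorem}

Consider any classical solution satisfying \eqref{far}, and let $B=B_{R+1}$. By Lemma \ref{le:vac} and Remark \ref{re:cl}, $X$ is analytic for small $t>0$. Let $(0,T_*)$ be the largest interval to which $X$ extends as an analytic $W^{2,4}(B)$-valued function whose values are orientation preserving diffeomorphisms of $\overline B$. The identities \eqref{Lag} with $z=1$ persist by analyticity. Hence
$$
\rho\circ X=\rho_0/J,\qquad u\circ X=\partial_tX,\qquad p\circ X=q
$$
define a solution of \eqref{NS} on $[0,T_*)\times B$. It has $p\ge0$ and constant energy. We call it the \emph{continued solution}. The time $T_*$ may be much larger than $T$.

\begin{proposition}[\textbf{Persistence of the confinement}]\label{pr:cont}\ \\
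The continued solution vanishes for $|x|\ge R$ and all $t<T_*$. If $\cE>0$, then
$$
T_*<\infty\qquad\text{and}\qquad\limsup_{t\to T_*}\cN(t)=\infty .
$$
\end{proposition}

\begin{proof}
For $R\le|y|\le R+1$, the identities $X(t,y)=y$ and $q(t,y)=0$ hold for small $t$. By analyticity they hold for all $t<T_*$. This proves the first claim.

Consequently, we may integrate by parts without boundary terms. For $P_0=\int_B\rho u\cdot x\dd x$ we get
\begin{equation}\label{vir}
\frac{\mathrm{d}}{\mathrm{d}t}\int_B\rho|x|^2\dd x=2P_0,\qquad
P_0'=\int_B(\rho|u|^2+dp)\dd x\ge c_0\cE,
\end{equation}
where $c_0=\min\{2,d(\gamma-1)\}$. The second moment is at most $R^2\int\rho_0\dd x$. So $\cE>0$ implies $T_*<\infty$.

Suppose that $\cN$ stays bounded near $T_*$. We apply Proposition \ref{pr:an} to the data $(\rho,u,p)(t_1)$, with $g=\sqrt\rho\,\dot u(t_1)$ and $t_1<T_*$. This gives a flow $Y$, analytic on an interval $(0,T_1)$ which does not depend on $t_1$. By uniqueness, $Y(t)\circ X(t_1)=X(t_1+t)$ for small $t>0$. By analyticity, this holds as long as both sides are defined. For $t_1>T_*-T_1$ we have thus extended $X$ beyond $T_*$, a contradiction.
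\end{proof}

The identity \eqref{vir} alone bounds $T_*$ by a multiple of $\cE^{-1/2}$, which is too weak for our purpose. The next lemma lowers the exponent as much as we wish.

\begin{lemma}[\textbf{Iterated virial inequality}]\label{le:vir}
Let $1\le\tau\le T_*$, and suppose that $\rho\le\overline\rho$ on $[0,\tau)\times B$. Then for every $k\ge1$,
$$
\tau\cE\le C\big(\cE+\tau^{-k}\cE^{1/2}\big),\qquad C=C(k,\overline\rho,R).
$$
\end{lemma}

\begin{proof}
Define $\psi_0=x$. For each $t$, define $\psi_{j+1}\in H^1_0(B)$ inductively by
$$
-L\psi_{j+1}=\rho\psi_j .
$$
By \eqref{ell}, $\|\psi_j\|_{W^{1,\infty}}\le C_j$. For $t>0$ the density is $C^1$ in time with values in $L^4$, so the $\psi_j$ are $C^1$ in time with values in $W^{2,4}$.

We claim that $\|\sqrt\rho\,\dot\psi_j\|_2\le C_j\cE^{1/2}$. This holds for $j=0$, since $\dot\psi_0=u$. Suppose that it holds for $j$. The continuity equation gives
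$$
-L\partial_t\psi_{j+1}=\rho\dot\psi_j-\nabla\cdot(\rho\psi_j\otimes u).
$$
Therefore $\|\partial_t\psi_{j+1}\|_{H^1}\le C\cE^{1/2}$. Also $\|\sqrt\rho\,u\cdot\nabla\psi_{j+1}\|_2\le C\cE^{1/2}$, and the claim follows.

Let $P_j=\int_B\rho u\cdot\psi_j\dd x$, so that $|P_j|\le C_j\cE^{1/2}$. For $j\ge1$, the momentum equation yields
$$
P_j'=\int_B\big(u\cdot L\psi_j+p\,\nabla\cdot\psi_j+\rho u\cdot\dot\psi_j\big)\dd x=-P_{j-1}+E_j,\qquad|E_j|\le C_j\cE .
$$
Take $0\le\chi\in C_c^\infty(0,1)$ with integral one, and put $\chi_\tau(t)=\chi(t/\tau)$. We use \eqref{vir}, and then substitute $P_{j-1}=-P_j'+E_j$ and integrate by parts for $j=1,\dots,k$. This gives
$$
c_0\tau\cE\le\int\chi_\tau P_0'\dd t=-\int\chi_\tau^{(k+1)}P_k\dd t-\sum_{j=1}^k\int\chi_\tau^{(j)}E_j\dd t .
$$
Since $\int|\chi_\tau^{(j)}|\dd t\le C_j\tau^{1-j}$, the lemma follows.
\end{proof}

\begin{lemma}\label{le:long}
If $\cN(0)\le N$ and $\cE>0$ is small enough, depending on $N$ and $R$, then $T_*>\tau:=\cE^{-1/56}$ and $\cN\le2N$ on $[0,\tau]$.
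\end{lemma}

\begin{proof}
The function $\cN$ is continuous on $[0,T_*)$. By Proposition \ref{pr:cont}, it suffices to show the following: if $\cN\le2N$ on $[0,t_1]$, where $t_1\le\tau$ and $t_1<T_*$, then $\cN\le\frac32N$ on $[0,t_1]$. Below we assume $\cE\le1$, and $C=C(N,R)$.

From $\|p\|_1\le C\cE$ and $\|p\|_\infty\le C$ we get $\|p\|_2^2+\|p\|_4^4\le C\cE$. Testing the momentum equation with $u$ gives
$$
\mu\|\nabla u\|_2^2\le C\|p\|_2\|\nabla u\|_2+\|\sqrt\rho\,\dot u\|_2\|\sqrt\rho\,u\|_2,
$$
and so $\|\nabla u\|_2\le C\cE^{1/4}$. Put $\Lambda=1+\|\nabla\dot u\|_2$. By \eqref{ell} and \eqref{GN},
\begin{equation}\label{sup}
\|u\|_{W^{2,4}}\le C\Lambda,\qquad\|\nabla u\|_\infty+\|p\|_\infty\le C\cE^{1/28}\Lambda .
\end{equation}

For $t>0$, analyticity allows us to differentiate \eqref{Lag} in time and to test with $\partial_tw=\dot u\circ X$. We have
$$
\partial_t\mathbb{S}=J\big[(\T(\nabla\dot u)+H)\circ X\big]A^\top,\qquad|H|\le C(|\nabla u|^2+p|\nabla u|).
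$$
Returning to the variable $x$, we obtain Hoff's estimate
$$
\frac{\mathrm{d}}{\mathrm{d}t}\|\sqrt\rho\,\dot u\|_2^2+\mu\|\nabla\dot u\|_2^2
\le C\big(\|\nabla u\|_\infty^2\|\nabla u\|_2^2+\|p\|_4^4\big)\le C\cE^{1/2}\Lambda^2 .
$$
For small $\cE$, the term with $\nabla\dot u$ on the right is absorbed. Hence, for $t\le t_1$,
\begin{equation}\label{acc}
\|\sqrt\rho\,\dot u(t)\|_2^2\le\|\sqrt{\rho_0}\,\dot u(0)\|_2^2+C\cE^{1/2}\tau,\qquad\int_0^{t}\Lambda^2\dd t'\le C\tau .
\end{equation}
Next, the pressure equation and its gradient give
$$
\frac{\mathrm{d}}{\mathrm{d}t}\|p\|_{W^{1,4}}\le C(\|\nabla u\|_\infty+\|p\|_\infty)(\|p\|_{W^{1,4}}+\|u\|_{W^{2,4}})\le C\cE^{1/28}\Lambda^2 .
$$
Finally, $\|\rho(t)\|_\infty\le\|\rho_0\|_\infty\exp\int_0^t\|\nabla\cdot u\|_\infty\dd t'$. Since $\cE^{1/28}\tau=\cE^{1/56}$, these estimates together with \eqref{sup} and \eqref{acc} show that
$$
\cN(t)\le\cN(0)+C\cE^{1/56}.
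$$
This is at most $\frac32N$ when $\cE$ is small.
\end{proof}

Now we prove Theorem \ref{th:small}.

\begin{proof}
Suppose that such a solution exists, with $\varepsilon$ small. By Lemma \ref{le:long}, we may apply Lemma \ref{le:vir} with $\tau=\cE^{-1/56}$, $\overline\rho=2N$ and $k=28$. Then $\tau^{-k}\cE^{1/2}=\cE$, and we obtain $\cE^{-1/56}\le C(N,R)$. This is false if $\varepsilon$ is small enough.
\end{proof}

\section{Some applications}

\subsection{Navier-Stokes equations without heat conduction}\ \\
We first return to the class in which Xin's theorem is stated.

\begin{theorem}\label{th:xin}
Let $s>\frac d2+2$ and $R>0$. There is $\varepsilon=\varepsilon(s,R)>0$ such that, for every $T>0$, the Navier-Stokes equations without heat conduction have no solution in the class \eqref{class} with $\supp\rho_0\subseteq\overline{B_R}$ which satisfies either of the following conditions:
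\begin{enumerate}
\item[(i)] the solution is spherically symmetric;
\item[(ii)] $\|(\rho_0,u_0,S_0)\|_{H^s}+\|\partial_tu(0)\|_{H^s}\le\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $p_0=\rho_0^\gamma e^{S_0}\not\equiv0$, the energy is positive. Case (i) contradicts Theorem \ref{th:sym} with $b=R$. In case (ii), the embedding $H^s\subset C^2$ shows that $\cN(0)\le1$ and that $\cE\to0$ as $\varepsilon\to0$. This contradicts Theorem \ref{th:small}.
\end{proof}

\begin{remark}
Theorem \ref{th:sym} also covers the isolated mass groups of Xin and Yan \cite{XY} in $\R^d$, with any far field. In a symmetric solution, $\rho_0$ vanishes on the whole sphere through the point of the group which is farthest from the origin. So an isolated mass group of positive energy cannot occur in a spherically symmetric classical solution.
\end{remark}

\subsection{Navier-Stokes-Boltzmann equations without heat conduction}\ \\
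Following \cite[Theorem 3.2]{LZ}, we consider solutions of \eqref{NSB} which satisfy \eqref{class} and
\begin{equation}\label{rad}
\begin{gathered}
I-\cB(v)\in L^2\big(\R^+\times S^{d-1};C^1([0,T);H^s(\R^d))\big),\qquad I_0\ge\cB(v),\\
\rho_0=0\quad\text{and}\quad I_0=\cB(v)\qquad\text{for }|x|\ge R_0 .
\end{gathered}
\end{equation}
It was observed in \cite{LZ} that the excess radiation leaves the gas in a finite time. Combined with Theorem \ref{th:sym}, this gives a life span which does not depend on the size of the data, on the viscosities or on the absorption coefficient.

\begin{theorem}\label{th:light}
Let $(I,\rho,u,S)$ solve \eqref{NSB} on $[0,T)$ and satisfy \eqref{class} and \eqref{rad}. If $(\rho,u,S)$ is spherically symmetric, then
$$
T\le\frac{2R_0}c .
$$
\end{theorem}

\begin{proof}
The coefficient $K_a$ vanishes in the vacuum, so the proof of Lemma \ref{le:vac} applies. Thus $\rho=0$ for $|x|\ge R_0$ at all times. Along a light ray, $I-\cB(v)$ solves a homogeneous linear equation. Hence $I=\cB(v)$ whenever $|x-ct\Omega|\ge R_0$. This is the case for $|x|\le R_0$ and $t\ge2R_0/c$.

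So $K_a(I-\cB(v))\equiv0$ for $t\ge2R_0/c$. If $T>2R_0/c$, then $(\rho,u,p)$ is a classical solution of \eqref{NS} on some interval starting at $2R_0/c$. Theorem \ref{th:sym} gives $\rho\equiv0$ on that interval, which contradicts the conservation of mass.
\end{proof}

In contrast with Theorem \ref{th:xin}, the life span here can be positive. The absorption coefficient in the next theorem is built for the purpose. It satisfies the hypotheses of \cite{LZ}, but we do not claim that it comes from a physical opacity law.

\begin{theorem}\label{th:ex}
Let $s>\frac d2+2$. There exist $T>0$, a bounded function $\overline K(t,x,v)\ge0$, and a solution of \eqref{NSB} on $[0,T)$ with $K_a=\rho^\gamma\overline K$, which satisfies \eqref{class} and \eqref{rad} and for which $(\rho,u,S)$ is spherically symmetric.
\end{theorem}

\begin{proof}
\textbf{Step 1}: the gas. In $B_1$ let $a=1-|x|^2$, $\varrho=e^{-1/a}$ and $\varphi=a^4\varrho^\gamma$. Extend $\varrho$ and $\varphi$ by zero. Write $\mathcal{A}=C^\infty([0,T]\times\overline{B_1})$ and $\nu=2\mu+\lambda$. Direct differentiation shows that
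$$
\nabla\varphi\in a^2\varrho^\gamma\mathcal{A},\qquad\nabla^2\varphi\in\varrho^\gamma\mathcal{A},\qquad\varrho^{-\gamma}\Delta\varphi=4\gamma^2\quad\text{on }\partial B_1 .
$$
So there is a radial function $\zeta\in C_c^\infty(B_1)$ such that $\varpi=\varrho^{-\gamma}(\nu\Delta\varphi+\zeta)$ is smooth and positive on $\overline{B_1}$. For $0<\epsilon<1$ we put
$$
u=\epsilon e^{t/\epsilon}\nabla\varphi,\qquad p=\epsilon e^{t/\epsilon}(\nu\Delta\varphi+\zeta),\qquad\rho=\epsilon\varrho e^{\ell},
$$
where $\ell$ solves $\dot\ell=-\nabla\cdot u-u\cdot\nabla\log\varrho$ with $\ell(0)=0$. The source of this equation is smooth when extended by zero. Hence $\ell$ is smooth, and $\rho$ solves the continuity equation. The entropy
$$
S=\log(p\rho^{-\gamma})=(1-\gamma)\log\epsilon+t/\epsilon+\log\varpi-\gamma\ell
$$
belongs to $\mathcal{A}$. We extend it to a smooth radial function with compact support in $x$.

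The force and the heating which the radiation has to supply are
$$
f=\rho\dot u+\nabla p-Lu=\rho\dot u+\epsilon e^{t/\epsilon}\nabla\zeta,\qquad
h=\frac{p\dot S}{\gamma-1}-Q(\nabla u)+u\cdot f .
$$
Both vanish outside $B_1$. The quotients $f/p$ and $h/p$ belong to $\mathcal{A}$. At $t=0$, uniformly on $\overline{B_1}$ as $\epsilon\to0$,
\begin{equation}\label{fh}
\frac fp=O(1),\qquad\frac hp=\frac1{(\gamma-1)\epsilon}+O(1).
\end{equation}
It remains to find $K_a$ and a solution $I$ of the transport equation such that
\begin{equation}\label{goal}
\int_0^\infty\!\!\int_{S^{d-1}}K_a(I-\cB(v))\,(1,\Omega)\dd\Omega\dd v=(h,cf).
\end{equation}

\textbf{Step 2}: the radiation. Let $\omega_0,\dots,\omega_d$ be the vertices of a regular simplex centered at the origin, with $|\omega_j|=\frac12$. The vectors
$$
e_j=\int_{S^{d-1}}(1,\Omega)(1+\omega_j\cdot\Omega)\dd\Omega=|S^{d-1}|\Big(1,\frac{\omega_j}d\Big)
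$$
form a basis of $\R^{1+d}$, and their sum is a positive multiple of $(1,0)$. By \eqref{fh}, we can fix $\epsilon$, and then $T\le1/c$, so that
$$
(h,cf)/p=\sum_jk_j^0e_j\qquad\text{with positive functions }k_j^0\in\mathcal{A}.
$$
Take $0\le\beta\in C_c^\infty(B_3)$ with $\beta=1$ on $B_2$, and a large constant $\Gamma$. For $j<v\le j+1$ and $j=0,\dots,d$, we set $\overline K=\Gamma^{-1}e^Sk_j(t,x)$, so that $K_a=\Gamma^{-1}pk_j$, and
\begin{gather*}
I-\cB(v)=\Gamma\beta(x-ct\Omega)(1+\omega_j\cdot\Omega)\exp(-c\Gamma^{-1}\mathcal{R}k_j),\\
\mathcal{R}k(t,x,\Omega)=\int_0^t(pk)(t',x-c(t-t')\Omega)\dd t' .
\end{gather*}
For $v>d+1$ we set $\overline K=0$ and $I=\cB(v)$. Then the transport equation holds. Since $\beta(x-ct\Omega)=1$ on $[0,T]\times\overline{B_1}$, condition \eqref{goal} follows from
\begin{equation}\label{kk}
\sum_jk_j\int_{S^{d-1}}(1,\Omega)(1+\omega_j\cdot\Omega)\exp(-c\Gamma^{-1}\mathcal{R}k_j)\dd\Omega=\sum_jk_j^0e_j
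\quad\text{on }[0,T]\times\overline{B_1}.
\end{equation}

Fix an integer $m>s+1$. The pressure vanishes to infinite order on $\partial B_1$. Hence $\mathcal{R}$ is bounded from $C^m([0,T]\times\overline{B_1})$ to $C^m([0,T]\times\R^d)$, uniformly in $\Omega$. For $\Gamma^{-1}=0$, equation \eqref{kk} is an invertible linear system with the solution $(k_j^0)$. For large $\Gamma$, the implicit function theorem gives a solution $(k_j)$ close to $(k_j^0)$ in $C^m$, and so each $k_j$ is positive. We extend the $k_j$ to bounded nonnegative $C^m$ functions. Then \eqref{class} and \eqref{rad} hold with $R_0=3$.
\end{proof}

\section{Remarks on the planar case}

Theorem \ref{th:sym} fails if the sphere is replaced by a pair of parallel planes. Take smooth functions $\rho_0\ge0$ and $S_0$ of $x_1$ with compact support, such that $p_0=\rho_0^\gamma e^{S_0}$ is smooth. Let $\nu=2\mu+\lambda$, and let $u=(u_1(t,x_1),0,\dots,0)$ solve
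$$
\partial_tu_1+u_1\partial_1u_1=0,\qquad\partial_1u_1(0,\cdot)=p_0/\nu\ge0 .
$$
This solution is smooth for all $t\ge0$. Set $p=\nu\partial_1u_1$, and let $\rho$ solve the continuity equation. Then $\dot u=0$ and $\nabla p=Lu$. Moreover,
$$
\dot p+\gamma p\,\partial_1u_1=(\gamma-1)\nu(\partial_1u_1)^2=(\gamma-1)Q(\nabla u).
$$
So \eqref{NS} holds. Along the particle paths,
$$
J=1+\frac{tp_0}\nu,\qquad\rho=\frac{\rho_0}J,\qquad p=\frac{p_0}J,\qquad S=S_0+(\gamma-1)\log J .
$$
We have obtained a global classical solution with finite entropy, which consists of a slab of gas between two half-spaces of vacuum.

\begin{remark}
The example shows that vacuum and finite entropy are compatible near a boundary point. Every particle of the slab expands, as in Lemma \ref{le:am}. There is no contradiction, because the two half-spaces are free to move apart. The obstruction in Theorem \ref{th:sym} is global: a connected vacuum moves rigidly and fixes the volume which it encloses.
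\end{remark}

\begin{remark}
Whether \eqref{class} contains a large non-symmetric solution of \eqref{NS} remains open. By Proposition \ref{pr:cont}, such a solution would continue analytically to a finite time $T_*$ at which $\cN$ is unbounded, while the velocity outside a fixed ball stays identically zero.
\end{remark}

\end{document}
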